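\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\parskip=\medskipamount

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Frob}{\mathrm{Frob}_{L/K}}
\newcommand{\A}{\mathfrak A}
\newcommand{\R}{\mathcal R}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\NR}{\mathfrak N(\mathcal R)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{A Short Proof of Selectivity in Quaternion Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Linowitz's selectivity theorem, which determines the members of a genus of quaternion orders that admit an embedding of a quadratic order $\Omega$. At an inert prime not dividing the discriminant of $\Omega$, the local quaternion orders containing $\Omega$ form a chain, so two conjugate ones are equal. At every other finite prime, one can conjugate by an element of any reduced norm and still contain $\Omega$. These two facts give a formula for the set of orders admitting an embedding, and the theorem can be read off from it. The level need not be coprime to the discriminant of the algebra. Optimal embeddings are also treated.
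\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Albert, Brauer, Hasse and Noether, local conditions decide whether a quadratic extension of a number field $K$ embeds into a quaternion algebra $\A$ over $K$. For orders this is no longer so, as Chevalley \cite{chevalley} had already found in matrix algebras. Suppose that $\A$ satisfies the Eichler condition, meaning that it is split at some archimedean prime. Chinburg and Friedman \cite{cf} showed that a quadratic order in $\A$ embeds either into all maximal orders or into those of exactly half of the isomorphism classes. In the second case they called it \emph{selective}. Guo and Qin \cite{gq} and Chan and Xu \cite{cx} extended their result to Eichler orders. Linowitz \cite[Theorem 1.4]{lin} proved the following theorem for more general orders. The class field $K(\R)$ and the distance $\rho$ are defined in Section \ref{sec:genus}.

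\begin{theorem}[Linowitz]\label{thm:main}
Let $\A$ satisfy the Eichler condition, let $\R\subset\A$ be an order of full rank, and let $\Omega$ be a commutative quadratic $\OO_K$-order embedded in $\R$. Put $L=K\Omega$. Suppose that the level $N_\R$ is coprime to the relative discriminant $d_\Omega$ of $\Omega$ and to the discriminant of $\A$. Consider the conditions
\begin{enumerate}
\item $\Omega$ is a domain, so that $L$ is a quadratic field extension of $K$;
\item $L\subset K(\R)$;
\item every prime of $K$ dividing $d_\Omega$ splits in $L$.
\end{enumerate}
If one of them fails, $\Omega$ embeds into every order in the genus of $\R$. If all three hold, $\Omega$ embeds into an order $\E$ of the genus if and only if $\Frob(\rho(\R,\E))=1$, and these orders make up exactly half of the isomorphism classes.
\end{theorem}

The proof in \cite{lin} uses the Chebotarev density theorem to choose generators of $\Gal(K(\R)/K)$ with prescribed splitting in $L$. It then parameterizes the genus by vertices in a product of trees, determines the ramification of $\A$ and $L$, and takes the three conditions in turn.

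A more economical approach goes back to Arenas-Carmona \cite{ac03} and Chan and Xu \cite{cx}, and appears in Voight's book \cite[Chapter 31]{voight} as the ``selectivity sandwich''. Conjugation by ideles of $L$ shows that at least half of the genus admits an embedding. To decide between half and all, one computes the reduced norms of the local elements that conjugate $\Omega$ into $\R$. Arenas-Carmona did this for maximal orders by means of residual representations \cite{ac12}, and for intersections of maximal orders by means of branches of the tree \cite{ac13}. Xue and Yu \cite{xy} treat arbitrary orders, dividing the primes according to the Eichler invariant. Their criterion concerns optimal embeddings, so to reach Theorem \ref{thm:main} from it one must still compare the classes selected by the various orders between $\Omega$ and $\OO_L$.

We keep the conjugation by ideles of $L$ and shorten the local part. Our only hypothesis on the pair $\Omega\subset\R$ is the following, which is weaker than those of Theorem \ref{thm:main}:
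\begin{equation}\label{hyp}
\text{if $\nu\mid d_\Omega$ and $L_\nu$ is a field, then $\R_\nu$ is maximal.}
\end{equation}
Let $T$ be the set of finite primes $\nu$ of $K$ such that $\nu\mid d_\Omega$ or $L_\nu$ is not a field. The distance $\rho$ takes values in a quotient $G_\R$ of the idele group of $K$, and we prove a single formula covering all cases.

\begin{theorem}\label{thm:formula}
Assume the Eichler condition and \eqref{hyp}. An order $\E$ in the genus of $\R$ admits an embedding of $\Omega$ if and only if $\rho(\R,\E)$ lies in the subgroup of $G_\R$ generated by the images of $K_\nu^\times$ for $\nu\in T$.
\end{theorem}

For maximal $\R$ this is a form of the quaternionic case of the main theorem of \cite{ac12}. The reason it holds in general is that, outside $T$, two orders of the genus which contain $\Omega$ have \emph{equal} completions (Lemma \ref{lem:rigid}). This follows from one commutator identity, whether or not the algebra is split and whether or not the order is maximal. The shape of these local orders is classical (see \cite{gross,hps}), and their optimal embeddings are studied in \cite[Lemma 2.14]{xy}. Our contribution is the observation that this equality is the only local fact needed for the ``only if'' half of Theorem \ref{thm:formula}.

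As a result, the proof of Theorem \ref{thm:main} uses no density theorem, tree, Eichler invariant or embedding number. It determines neither the normalizer of any order nor the ramification of $\A$, $L$ or $K(\R)$. Like the earlier proofs, it rests on the norm theorem, strong approximation and Artin reciprocity.

Section \ref{sec:notation} states these classical results, and Section \ref{sec:genus} derives from them the usual description of the genus. Section \ref{sec:local} contains the two local lemmas, and Section \ref{sec:selectivity} proves both theorems. Section \ref{sec:optimal}, which is not needed for them, deals with optimal embeddings.

\section{Notation}\label{sec:notation}

Throughout, $\A$ is a quaternion algebra over the number field $K$ satisfying the Eichler condition. Its reduced norm is $n$ and its standard involution is $a\mapsto\bar a$. A subscript $\nu$ denotes completion at a prime $\nu$ of $K$. For finite $\nu$, the valuation ring of $K_\nu$ is $\OO_\nu$, with uniformizer $\pi_\nu$. Idele groups are written $J_K$, $J_L$, $J_\A$, and a superscript $1$ indicates the elements of reduced norm one. We regard each $K_\nu^\times$ as a subgroup of $J_K$. Let $I$ be the subgroup generated by the $K_\nu^\times$ with $\nu$ finite, and $I_T$ the subgroup generated by those with $\nu\in T$.

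Embeddings and isomorphisms of orders are $\OO_K$-linear. We fix an order $\R$ of full rank and a suborder $\Omega\subset\R$ of rank two, and put $L=K\Omega$. The primes dividing the level $N_\R$ are those at which $\R_\nu$ is not maximal. At a finite prime we write $\Omega_\nu=\OO_\nu\oplus\OO_\nu\omega$. Then $\bar\omega\in\Omega_\nu$, and $d_\Omega\OO_\nu$ is generated by $(\omega-\bar\omega)^2$, the discriminant of the reduced characteristic polynomial of $\omega$.

Besides the Skolem--Noether theorem and the local-global correspondence for lattices, we use four classical results.

\begin{enumerate}
\item[(A)] \emph{Local algebras} \cite[Chapter II]{vig}. For finite $\nu$, either $\A_\nu$ is a division algebra and has a unique maximal order, or $\A_\nu\cong M_2(K_\nu)$ and its maximal orders are the conjugates of $M_2(\OO_\nu)$. In both cases $n(\A_\nu^\times)=K_\nu^\times$.

\item[(B)] \emph{The norm theorem} \cite[Theorem III.4.1]{vig}. An element of $K^\times$ lies in $n(\A^\times)$ if it is positive at every real prime ramified in $\A$.

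\item[(C)] \emph{Strong approximation} \cite[Theorem III.4.3]{vig}. The group $\A^1\prod_{\nu\mid\infty}\A_\nu^1$ is dense in $J_\A^1$. Hence $J_\A^1\subset\A^1U$ for every open subgroup $U$ of $J_\A$ containing $\prod_{\nu\mid\infty}\A_\nu^\times$.

\item[(D)] \emph{Reciprocity} \cite[Chapters X and XI]{lang}. If $L$ is a field, the Artin map $\Frob:J_K\to\Gal(L/K)$ has kernel $H_L=K^\times N_{L/K}(J_L)$, which has index two. A finite prime $\nu$ splits in $L$ if and only if $K_\nu^\times\subset H_L$. The class field of an open subgroup $H\supset K^\times$ of $J_K$ contains $L$ if and only if $H\subset H_L$.
\end{enumerate}

\section{The class field and the genus of $\R$}\label{sec:genus}

The genus of $\R$ consists of the orders of $\A$ which are isomorphic to $\R$ at every finite prime. By Skolem--Noether these are the orders $\E=x\R x^{-1}$ with $x\in J_\A$, defined by $\E_\nu=x_\nu\R_\nu x_\nu^{-1}$ for finite $\nu$. We may take $x_\nu=1$ except at the finitely many finite primes where $\E_\nu\ne\R_\nu$. The stabilizer $\NR$ of $\R$ in $J_\A$ is open and contains the archimedean factors. Put
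\[
H_\R=K^\times n(\NR),\qquad G_\R=J_K/H_\R,\qquad \rho(\R,x\R x^{-1})=n(x)H_\R .
\]

The group $H_\R$ contains all squares, since scalars stabilize $\R$. It also contains $\prod\OO_\nu^\times$, the product being over the primes with $\R_\nu\cong M_2(\OO_\nu)$, which are almost all primes. Thus $H_\R$ is open and $G_\R$ is finite. We let $K(\R)$ be the class field of $H_\R$. Multiplying by an element of $K^\times$ with suitable signs makes any idele a square at the archimedean primes, so the same two containments give
\begin{equation}\label{eq:finite}
J_K=H_\R I .
\end{equation}

The next proposition is standard and goes back to Eichler (compare \cite[Theorem 3.3]{lin}). We include the usual proof.

\begin{proposition}\label{prop:types}
The map $\E\mapsto\rho(\R,\E)$ induces a bijection from the set of isomorphism classes in the genus of $\R$ to $G_\R$.
\end{proposition}

\begin{proof}
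Isomorphic orders are conjugate under $\A^\times$, so they have the same image. The map is onto by \eqref{eq:finite} and (A).

Suppose that $x,y\in J_\A$ satisfy $n(y)=k\,n(x)n(u)$ with $k\in K^\times$ and $u\in\NR$. Reduced norms are positive at the ramified real primes, so (B) gives $a\in\A^\times$ with $n(a)=k$. Replacing $x$ by $axu$ preserves the isomorphism class of $x\R x^{-1}$ and makes $yx^{-1}\in J_\A^1$. Now (C), with $U=x\NR x^{-1}$, gives $y\in\A^1x\NR$. Hence $y\R y^{-1}\cong x\R x^{-1}$.
\end{proof}

\section{Local orders containing $\Omega$}\label{sec:local}

We first show that outside $T$ the order $\R_\nu$ cannot be moved without losing $\Omega_\nu$.

\begin{lemma}\label{lem:rigid}
If $\nu$ is a finite prime not in $T$, then $\R_\nu$ is the only conjugate of $\R_\nu$ containing $\Omega_\nu$.
\end{lemma}

\begin{proof}
Here $L_\nu$ is a field and $\nu\nmid d_\Omega$. So $\Omega_\nu$ is the valuation ring of $L_\nu$, and $\omega-\bar\omega\in\Omega_\nu^\times$. Write $\A_\nu=L_\nu\oplus L_\nu j$, where $ja=\bar aj$ for $a\in L_\nu$. If $r=a+bj$ lies in an order $\D\supset\Omega_\nu$, then
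\[
bj=(\omega-\bar\omega)^{-1}(\omega r-r\omega)\in\D ,
\]
and so $a\in\D\cap L_\nu=\Omega_\nu$. Thus $\D=\Omega_\nu\oplus\mathfrak bj$ for an $\Omega_\nu$-submodule $\mathfrak b$ of $L_\nu$. These submodules are totally ordered by inclusion, hence so are the orders containing $\Omega_\nu$. Conjugate orders of full rank have the same discriminant, so they are equal if one contains the other.
\end{proof}

Inside $T$, on the other hand, every reduced norm is available. The diagonal matrix below is the one used to produce adjacent maximal orders in \cite{cf,lin}.

\begin{lemma}\label{lem:free}
Assume \eqref{hyp}. For every $\nu\in T$ and $t\in K_\nu^\times$ there is an $x\in\A_\nu^\times$ with $n(x)=t$ and $\Omega_\nu\subset x\R_\nu x^{-1}$.
\end{lemma}

\begin{proof}
If $\A_\nu$ is a division algebra, then $L_\nu$ is a field, so $\nu\mid d_\Omega$ and $\R_\nu$ is the unique maximal order. Any $x$ of norm $t$ will do.

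Let $\A_\nu=M_2(K_\nu)$. Scaling $x$ multiplies $n(x)$ by an arbitrary square, so we may assume that $t$ has valuation $0$ or $1$. In a basis to be chosen, take
\[
x=\diag(1,t),\qquad
\omega=\begin{pmatrix}a&b\\c&e\end{pmatrix},\qquad
x^{-1}\omega x=\begin{pmatrix}a&tb\\c/t&e\end{pmatrix}.
\]
We need $x^{-1}\omega x\in\R_\nu$. If $L_\nu$ is not a field, the eigenvalues of $\omega$ lie in $\OO_\nu$, and we put $\omega$ in upper triangular Jordan form. Then $x^{-1}\omega x$ is $\omega$ or $a+t(\omega-a)$, and both lie in $\Omega_\nu$.

If $L_\nu$ is a field, then $\nu\mid d_\Omega$ and we may take $\R_\nu=M_2(\OO_\nu)$. Modulo $\pi_\nu$ the characteristic polynomial of $\omega$ has a double root, which lies in the residue field because that field is perfect. Lift an eigenvector to the first vector of a basis of $\OO_\nu^2$. Then $\pi_\nu\mid c$, so $x^{-1}\omega x\in M_2(\OO_\nu)$.
\end{proof}

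\section{Selectivity}\label{sec:selectivity}

\subsection{Orders that always admit an embedding}

The following observation is the one taken from \cite{ac03,cx,voight}. It does not require \eqref{hyp}.

\begin{proposition}\label{prop:torus}
Let $L$ be a field and let $\E$ lie in the genus of $\R$. If $\rho(\R,\E)\in H_LH_\R/H_\R$, then $\E$ is isomorphic to an order $\E'$ with $L\cap\E'=L\cap\R$. In particular, $\Omega$ embeds into $\E$.
\end{proposition}

\begin{proof}
Since $n$ restricts to $N_{L/K}$ on $J_L$, Proposition \ref{prop:types} gives $\E\cong y\R y^{-1}$ for some $y\in J_L$. Conjugation by $y$ fixes every $L_\nu$ pointwise.
\end{proof}

\begin{remark}
By (D), the group $H_LH_\R/H_\R$ is all of $G_\R$ if $L\not\subset K(\R)$ and has index two otherwise. So Proposition \ref{prop:torus} contains \cite[Theorem 1.3]{lin}.
\end{remark}

\subsection{The selectivity theorem}

Assume \eqref{hyp}, and put
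\[
H_\Omega=H_\R I_T .
\]
Theorem \ref{thm:formula} asserts that $\Omega$ embeds into $\E$ exactly when $\rho(\R,\E)\in H_\Omega/H_\R$. If $L$ is not a field, then $T$ contains every finite prime, and $H_\Omega=J_K$ by \eqref{eq:finite}.

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Suppose that $\rho(\R,\E)=tH_\R$ with $t\in I_T$. Apply Lemma \ref{lem:free} at the finitely many primes with $t_\nu\ne1$, and put $x_\nu=1$ elsewhere. This gives $x\in J_\A$ with $n(x)=t$ and $\Omega\subset x\R x^{-1}$. By Proposition \ref{prop:types}, $x\R x^{-1}\cong\E$.

Conversely, suppose that $\Omega$ embeds into $\E$. We may assume that $L$ is a field, since otherwise $H_\Omega=J_K$. By Skolem--Noether we may replace $\E$ by a conjugate containing $\Omega$. Lemma \ref{lem:rigid} gives $\E_\nu=\R_\nu$ for every finite $\nu\notin T$. Hence $\E=x\R x^{-1}$ with $x_\nu=1$ outside a finite subset of $T$, and $n(x)\in I_T$.
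\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming only \eqref{hyp}]
If (1) fails, then $H_\Omega=J_K$, and by Theorem \ref{thm:formula} every order of the genus admits an embedding.

Let $L$ be a field. Comparing Proposition \ref{prop:torus} with Theorem \ref{thm:formula} gives $H_L\subset H_\Omega$. As $H_L$ has index two, $H_\Omega$ is $H_L$ or $J_K$. By its definition, it is $H_L$ precisely when
\[
H_\R\subset H_L\qquad\text{and}\qquad K_\nu^\times\subset H_L\ \text{ for all }\nu\in T .
\]
By (D), the first containment is condition (2). The second says that every prime of $T$ splits in $L$. This is condition (3), because $T$ consists of the split primes and the divisors of $d_\Omega$.

So if (2) or (3) fails, $H_\Omega=J_K$ and every order admits an embedding. If both hold, $H_\Omega=H_L$ is the kernel of $\Frob$, and $\E$ admits an embedding exactly when $\Frob(\rho(\R,\E))=1$. Since $H_L/H_\R$ has index two in $G_\R$, Proposition \ref{prop:types} shows that this accounts for half of the isomorphism classes.
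\end{proof}

\begin{remark}
When (1)--(3) hold, the orders $y\R y^{-1}$ with $y\in J_L$ are explicit representatives of all the classes that admit an embedding.
\end{remark}

\section{Optimal embeddings}\label{sec:optimal}

Let $L$ be a field. An embedding $\sigma:L\to\A$ is an \emph{optimal} embedding of $\Omega$ into $\E$ if $\sigma(L)\cap\E=\sigma(\Omega)$. Optimal selectivity was determined by Maclachlan \cite{mac} for Eichler orders of square-free level, in \cite{aac} and \cite[Theorem 31.1.7]{voight} for all Eichler orders, and in \cite[Theorem 2.15]{xy} in general. Under our hypothesis, Lemma \ref{lem:rigid} gives the answer directly.

\begin{theorem}\label{thm:optimal}
Assume \eqref{hyp} and $L\cap\R=\Omega$. If $L\not\subset K(\R)$, then $\Omega$ embeds optimally into every order in the genus of $\R$. If $L\subset K(\R)$, it embeds optimally into an order $\E$ of the genus if and only if $\Frob(\rho(\R,\E))=1$, and hence into exactly half of the isomorphism classes.
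\end{theorem}

\begin{proof}
Proposition \ref{prop:torus} supplies all the embeddings claimed. By Skolem--Noether, it remains to show that an order $\E$ of the genus with $L\cap\E=\Omega$ can be written as $x\R x^{-1}$ with $n(x)\in H_L$. Take $x_\nu=1$ except at the finite primes with $\E_\nu\neq\R_\nu$. If such a prime splits in $L$, any conjugating element $x_\nu$ will do, by (D).

If it does not split, then $\nu\mid d_\Omega$ by Lemma \ref{lem:rigid}, so $\R_\nu$ and $\E_\nu$ are distinct maximal orders. By (A) they are $\End(\Lambda)$ and $\End(\Lambda')$ for lattices $\Lambda,\Lambda'\subset K_\nu^2$. By optimality, $(\omega-a)/\pi_\nu\notin\R_\nu$ for all $a\in\OO_\nu$. So $\omega$ is not scalar on $\Lambda/\pi_\nu\Lambda$, and Nakayama's lemma gives $\Lambda=\Omega_\nu v$ for some $v$. Likewise $\Lambda'=\Omega_\nu v'$. As $K_\nu^2$ is a line over $L_\nu$, we have $v'=x_\nu v$ with $x_\nu\in L_\nu^\times$. Then $\E_\nu=x_\nu\R_\nu x_\nu^{-1}$ and $n(x_\nu)\in H_L$.
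\end{proof}

Condition (3) plays no part in Theorem \ref{thm:optimal}. It does appear in \cite[Theorem 6.4]{lin}, and the following example shows that it must be deleted there, in agreement with \cite[Theorem 31.1.7]{voight}.

\begin{example}
Let $K=\mathbb Q(\sqrt{-5})$ and let $L=K(\sqrt{-1})$, its Hilbert class field. Take $\Omega=\OO_K+3\OO_L$, $\A=\End_K(L)$ and $\R=\End_{\OO_K}(\Omega)$. Then $\R$ is maximal and $L\cap\R=\Omega$. The normalizer of $\R_\nu$ is $K_\nu^\times\R_\nu^\times$, whose reduced norms have even valuation. Since $L/K$ is unramified everywhere, it follows that $L\subset K(\R)$. The two primes above $3$ divide $d_\Omega$ and are inert in $L$. So $\Omega$ embeds into every maximal order of $\A$, but it embeds optimally into only half of the isomorphism classes.
\end{example}

\end{document}
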